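\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,hmargin=27mm,vmargin=31mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{}[theorem]
\numberwithin{equation}{section}

\DeclareMathOperator{\Fr}{Frac}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title[An elementary lower bound for sum-free subsets]{An elementary proof of the $\sqrt{\log N}$ bound for sum-free subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Han and Zhong showed that among any $N\ge2$ distinct positive integers there
are at least $N/3+c\sqrt{\log N}$ that form a sum-free set. Their proof rests
on a deep estimate from work on the Duffin--Schaeffer conjecture. We give a
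short, elementary and self-contained proof.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Call a set of integers \emph{sum-free} when the equation $x+y=z$ has no
solution in it, the case $x=y$ included. We write $\mathsf S(N)$ for the
minimum, over all $N$-element sets $A$ of positive integers, of the size of a
largest sum-free subset of $A$. The survey of Tao and Vu (\cite{TV}) describes
related questions.

The bound $\mathsf S(N)\ge N/3$ was found by Erd\H{o}s (\cite{Erdos}) in 1965.
It was raised to $(N+1)/3$ by Alon and Kleitman (\cite{AK}) and, for $N\ge3$,
to $(N+2)/3$ by Bourgain (\cite{Bourgain}). Eberhard, Green and Manners
(\cite{EGM}) showed that the excess $\mathsf S(N)-N/3$ is $o(N)$. In 2025,
Bedert (\cite{Bedert}) proved that it is $\gg\log\log N$, and in 2026 Han and
Zhong (\cite{HZ}) obtained $\gg\sqrt{\log N}$.

Larger bounds for the excess have since appeared. According to \cite{HZ2},
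Hokanson has announced $\exp((\log N)^a)$ for every $0<a<1/5$; we have not seen
that argument. Han and Zhong (\cite{HZ2}) reach a small power of $N$ by
combining Chang's theorem, simultaneous approximation, the prime number theorem
in progressions and a count of points on lines. Our aim is a simple proof of
the main theorem of \cite{HZ}, which also prescribes the form of the sum-free
subset.

\begin{theorem}[Han and Zhong]\label{t1}
For some absolute constant $c>0$, the following holds. If $A$ consists of
$N\ge2$ positive integers, then some $x\in\mathbb R/\Z$ satisfies
\[
 \#\{a\in A: ax\in[1/3,2/3)\}\ge N/3+c\sqrt{\log N}.
\]
Consequently, $\mathsf S(N)\ge N/3+c\sqrt{\log N}$.
\end{theorem}

Section \ref{s2} derives the theorem from a measure estimate, Lemma
\ref{measure}. Section \ref{s3} shows that, among the reduced fractions with
denominators in any finite set, at least half are well separated from the
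rest. Section \ref{s4} deduces Lemma \ref{measure} by applying this to the
jumps of a step function. This plan and Lemma \ref{measure} are due to Han and
Zhong, who credit the averaging over three translates to Shakan
(\cite{Shakan}). Sections \ref{s2} and \ref{s4} are shortened forms of their
arguments.

The new part is in Section \ref{s3}. At this point \cite{HZ} quotes an estimate
that Koukoulopoulos, Maynard and Yang (\cite[Proposition 7.2]{KMY}) prove with
the GCD graphs of \cite{KM}. Green and Walker (\cite{GW}) and Hauke-Treuer,
Vazquez and Walker (\cite{HVW}) obtain estimates of the same kind from the
structure of a minimal counterexample. We prove the one we need, Lemma
\ref{lcm}, by computing a third moment. As a result, the whole proof needs
nothing deeper than the Chinese Remainder Theorem and the inequalities of
Jensen and Cauchy--Schwarz.

\section{Proof of the main theorem}\label{s2}

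Every constant implied by $\ll$, $\gg$ or $O(\cdot)$ is absolute. Put
$\N=\{1,2,\dots\}$ and $\T=\mathbb R/\Z$, and let $\mu$ be the Lebesgue
probability measure on $\T$. With $I=[1/3,2/3)\subset\T$, define
\[
 f=\mathbf 1_I-\frac13\qquad\text{and}\qquad
 F_B(x)=\sum_{b\in B}f(bx)\quad\text{for finite }B\subset\N.
\]
We postpone the proof of the next lemma to Section \ref{s4}.

\begin{lemma}\label{measure}
For some absolute constant $\rho>0$, we have
$\mu\{x\in\T:|F_B(x)|\ge1/2\}\ge\rho$ whenever $B\subset\N$ is finite and
nonempty.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t1}]
Put $T=\max F_A$. The set $\{a\in A:ax\in I\}$ has $N/3+F_A(x)$ elements, and
it is sum-free because $I+I$ misses $I$. So we must show that
$\log N\ll T^2$. The function $F_A$ has mean zero, takes values in
$\frac13\Z$ and is negative near $0$, so $T\ge1/3$.

For $j\ge0$, put $A_j=A\cap3^j\Z$ and $B_j=A_j\setminus A_{j+1}$, and write
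$F_j=F_{A_j}$ and $G_j=F_{B_j}=F_j-F_{j+1}$. Let $h=3^{-j-1}$. For $a\in B_j$,
the three points $ax$, $a(x+h)$, $a(x+2h)$ are equally spaced on $\T$, so $I$
contains exactly one of them. Thus
\begin{equation}\label{three}
 G_j(x)+G_j(x+h)+G_j(x+2h)=0,\qquad\text{while}\qquad F_{j+1}(x+h)=F_{j+1}(x).
\end{equation}
Hence $F_{j+1}(x)$ is the average of $F_j$ over $x$, $x+h$ and $x+2h$. By
induction, $F_j\le T$ for all $j$, and then the same average gives
$T-F_j(0)\le3(T-F_{j+1}(0))$. Suppose that $B_j\ne\varnothing$ for exactly $L$
indices $j$. We have $F_j=F_{j+1}$ for all other $j$, and $F_j=0$ for large
$j$. Therefore
\begin{equation}\label{levels}
 N/3\le T-F_0(0)\le3^LT.
\end{equation}

\begin{claim}\label{few}
The number $L$ is $O(T^2)$.
\end{claim}

\begin{proof}[Proof of \ref{few}]
Let $Z_j=\int_\T e^{F_j/T}\,d\mu$, so that $0<Z_j\le e$. By \eqref{three}, the
function $e^{F_{j+1}/T}G_j$ has integral zero, and so
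\[
 Z_j-Z_{j+1}=\int_\T e^{F_{j+1}/T}\bigl(e^{G_j/T}-1-G_j/T\bigr)\,d\mu.
\]
The factor in parentheses is nonnegative. Since $T\ge1/3$, it is $\gg T^{-2}$
on $E=\{x:|G_j(x)|\ge1/2\}$.

If $B_j\ne\varnothing$, then $\mu(E)\ge\rho$ by Lemma \ref{measure}. The
nonnegative function $1-F_{j+1}/T$ has integral $1$, so its average over $E$ is
at most $1/\rho$. Jensen's inequality gives
$\int_Ee^{F_{j+1}/T}\,d\mu\ge\rho e^{1-1/\rho}$, and hence
$Z_j-Z_{j+1}\gg T^{-2}$. Summing over $j$ yields $L/T^2\ll Z_0\le e$.
\end{proof}

By \eqref{levels} and \ref{few}, we have $\log N\le L\log3+\log(3T)\ll T^2$.
\end{proof}

\section{Estimates for least common multiples and close fractions}\label{s3}

The letter $p$ denotes a prime, $\mathsf v_p$ the $p$-adic valuation, and
$\varphi$ Euler's function. For $a,b\in\N$, put
\[
 \Delta(a,b)=\frac{\lcm(a,b)}{\gcd(a,b)}=\prod_pp^{|\mathsf v_p(a)-\mathsf v_p(b)|}
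 \qquad\text{and}\qquad
 \sigma(a,b)=\prod_{p\mid\Delta(a,b)}(1+p^{-1/3}).
\]
Write $|x|$ for the distance from $x\in\T$ to $0$. Let $\Fr(a)$ be the set of
the $\varphi(a)$ elements of order $a$ in $\T$, that is, the reduced fractions
with denominator $a$. In this section, $\mathcal D\subset\N$ is any nonempty
finite set, and
\[
 \Fr(\mathcal D)=\bigcup_{a\in\mathcal D}\Fr(a),\qquad
 J=\#\Fr(\mathcal D)=\sum_{a\in\mathcal D}\varphi(a).
\]

We begin with the main estimate. After normalization, we bound the sum below by
the square root of a similar sum with a slightly larger weight, and then
iterate.

\begin{lemma}\label{lcm}
We have
\[
 \sum_{a,b\in\mathcal D}\varphi(a)\varphi(b)\,
 \frac{\sigma(a,b)}{\lcm(a,b)^{1/3}}\ll J^{5/3}.
\]
\end{lemma}

\begin{proof}
Let $\E$ denote expectation over independent elements of $\mathcal D$, each
equal to $a$ with probability $\varphi(a)/J$. We write $\E_a$ when only $a$ is
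averaged. For $j\in\N$, define a completely multiplicative function $w_j$ by
\[
 w_j(p)=\min\{1.05,\ \exp(10jp^{-1/3})\}.
\]
Then
\begin{equation}\label{weights}
 1\le w_j(p)\le w_{j+1}(p),\qquad w_j(p)^9<1.6,\qquad w_j(p)=1+O(jp^{-1/3}).
\end{equation}
Set
\[
 k_j(a,b)=\frac{w_j(\Delta(a,b))}{\lcm(a,b)^{1/3}}
 \qquad\text{and}\qquad S_j=\E\,k_j(a,b).
\]
All large primes satisfy $1+p^{-1/3}\le w_1(p)$, so
$\sigma(a,b)\ll w_1(\Delta(a,b))$. It is therefore enough to prove that
$S_1\ll J^{-1/3}$.

\begin{claim}\label{triple}
Let $b_1,b_2,b_3\in\N$, and put $\Pi_j=k_j(b_1,b_2)k_j(b_2,b_3)k_j(b_3,b_1)$.
For every $j\in\N$, we have
\[
 \E_a\,k_j(a,b_1)k_j(a,b_2)k_j(a,b_3)\le e^{O(j^3)}\sqrt{\Pi_{j+1}/J}.
\]
\end{claim}

\begin{proof}[Proof of \ref{triple}]
Write $w=w_j$ and $m=\lcm(b_1,b_2,b_3)$, and put
\[
 K(a)=\prod_{i=1}^3k_j(a,b_i)\qquad\text{and}\qquad
 Q=\sum_{d\mid m}\varphi(d)K(d)^2.
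\]
The claim follows from the two inequalities
\begin{equation}\label{two}
 \E_aK(a)\le e^{O(j)}\sqrt{Q/J}\qquad\text{and}\qquad Q\le e^{O(j^3)}\Pi_{j+1}.
\end{equation}

For the first, write $w(r)^9=\sum_{n\mid r}g(n)$, where $g$ is multiplicative
and $g(p^l)=w(p)^{9l}-w(p)^{9(l-1)}\ge0$. By \eqref{weights},
\[
 H:=\sum_{n\ge1}\frac{g(n)}n
 =\prod_p\left(1+\frac{w(p)^9-1}{p-w(p)^9}\right)
 =\prod_p\bigl(1+O(jp^{-4/3})\bigr)=e^{O(j)}.
\]
Hence, for every $y>0$,
\begin{equation}\label{mean}
 \sum_{r:\ r\le yw(r)^3}w(r)^3
 \le\sum_{r\ge1}w(r)^9\min\Bigl\{1,\frac{y^2}{r^2}\Bigr\}
 =\sum_{n\ge1}g(n)\sum_{l\ge1}\min\Bigl\{1,\frac{y^2}{n^2l^2}\Bigr\}\le2Hy,
\end{equation}
where we bounded the sum over $l$ by the integral over $(0,\infty)$, which is
$2y/n$.

Now factor $a=dr$ with $d=\gcd(a,m)$. Since $\gcd(a,b_i)=\gcd(d,b_i)$, passing
from $d$ to $a$ multiplies both $\lcm(d,b_i)$ and $\Delta(d,b_i)$ by $r$. Thus
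$K(a)=K(d)w(r)^3/r$. We also have $\varphi(a)\le r\varphi(d)$. For any $t>0$,
applying \eqref{mean} with $y=K(d)/t$ gives
\[
 \E_aK(a)\le t+\frac1J\sum_{a:\ K(a)\ge t}\varphi(a)K(a)
 \le t+\frac1J\sum_{d\mid m}\varphi(d)K(d)\cdot\frac{2HK(d)}t
 =t+\frac{2HQ}{tJ}.
\]
The choice $t=\sqrt{Q/J}$ proves the first inequality in \eqref{two}.

For the second, the identity $\lcm(a,b)^2=ab\,\Delta(a,b)$ gives
\[
 k_j(a,b)^2=(ab)^{-1/3}\prod_pz_p^{|\mathsf v_p(a)-\mathsf v_p(b)|},
 \qquad\text{where }z_p=w(p)^2p^{-1/3}<0.88.
\]
For each $p\mid m$, let $\beta_1\le\beta_2\le\beta_3$ be the three valuations
$\mathsf v_p(b_i)$, arranged in order. Then
$\Pi_j=(b_1b_2b_3)^{-1/3}\prod_{p\mid m}z_p^{\beta_3-\beta_1}$. Factoring the
sum over $d\mid m$, we find that
\[
 Q=\Pi_j\prod_{p\mid m}U_p,\qquad\text{where }\
 U_p=\sum_{\alpha=0}^{\beta_3}\frac{\varphi(p^\alpha)}{p^\alpha}\,
 z_p^{|\alpha-\beta_1|+|\alpha-\beta_2|+|\alpha-\beta_3|-(\beta_3-\beta_1)}.
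\]
If $\beta_1=\beta_3$, then the term $\alpha=\beta_3$ equals $1-1/p$, and
\eqref{weights} gives
\[
 U_p\le1-\frac1p+\sum_{l\ge1}z_p^{3l}
 =1-\frac1p+\frac{w(p)^6}{p-w(p)^6}=1+O(jp^{-4/3}).
\]
The product of these factors is at most $e^{O(j)}$. If $\beta_1<\beta_3$, we use
only that the exponent of $z_p$ is at least $|\alpha-\beta_2|$. This gives
\[
 U_p\le1+\frac{2z_p}{1-z_p}\le\exp(20p^{-1/3}).
\]
The right side is $O(1)$, and it equals $(w_{j+1}(p)/w_j(p))^2$ except at the
$O(j^3)$ primes with $w_{j+1}(p)=1.05$. So the product of these factors is at
most
\[
 e^{O(j^3)}\prod_{p\mid m}\left(\frac{w_{j+1}(p)}{w_j(p)}\right)^{2(\beta_3-\beta_1)}
 =e^{O(j^3)}\,\frac{\Pi_{j+1}}{\Pi_j}.
\]
This proves the second inequality in \eqref{two}.
\end{proof}

We now average over $b_1,b_2,b_3$. Put $u(b)=\E_a\,k_{j+1}(a,b)$. The
Cauchy--Schwarz inequality, first in $b_3$ and then in $(b_1,b_2)$, gives the
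familiar Loomis--Whitney bound
\[
 \E\sqrt{\Pi_{j+1}}\le\E\sqrt{k_{j+1}(b_1,b_2)\,u(b_1)u(b_2)}\le S_{j+1}^{3/2}.
\]
Together with Jensen's inequality and \ref{triple}, this yields
\[
 S_j^3\le\E_a\bigl(\E_b\,k_j(a,b)\bigr)^3
 =\E\,k_j(a,b_1)k_j(a,b_2)k_j(a,b_3)
 \le e^{O(j^3)}J^{-1/2}S_{j+1}^{3/2}.
\]
Thus the numbers $s_j=\log(J^{1/3}S_j)$ satisfy $s_j\le\frac12s_{j+1}+Cj^3$
with an absolute constant $C>0$, and so
\[
 s_1\le2^{-n}s_{n+1}+C\sum_{j\ge1}2^{1-j}j^3\qquad\text{for all }n\in\N.
\]
Since $\mathcal D$ is finite and $w_j(p)\le1.05$, the sequence $(s_j)$ has an
upper bound depending only on $\mathcal D$. Letting $n\to\infty$ shows that
$s_1$ is at most an absolute constant, that is, $S_1\ll J^{-1/3}$.
\end{proof}

The next lemma is a variant of the overlap estimate of Pollington and Vaughan
(\cite{PV}). Because Lemma \ref{lcm} allows the weight $\sigma$,
inclusion--exclusion and Rankin's trick can take the place of a sieve bound.

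\begin{lemma}\label{overlap}
Let $a,b\in\N$ and $0<R<1/2$. Then
\[
 \#\{(x,y)\in\Fr(a)\times\Fr(b):0<|x-y|\le R\}
 \ll\varphi(a)\varphi(b)\left(R+R^{2/3}\frac{\sigma(a,b)}{\lcm(a,b)^{1/3}}\right).
\]
\end{lemma}

\begin{proof}
Let $C_n$ be the subgroup of $\T$ of order $n$, and let $\nu_n$ be the uniform
probability measure on $C_n$. Put $m=\lcm(a,b)$, and choose $x\in\Fr(a)$ and
$y\in\Fr(b)$ uniformly and independently. By the Chinese Remainder Theorem,
$C_m$ is the direct sum of the groups $C_{p^l}$ with $p\mid m$ and
$l=\mathsf v_p(m)$, and the components of $x-y$ in these groups are independent.

In $C_{p^l}$, the component of at least one of $x,y$ is a uniformly chosen
generator. So the law of the component of $x-y$ is invariant under translation
by $C_{p^{l-1}}$. It is also invariant under multiplication by units, and hence
is constant on $C_{p^{l-1}}$ and on its complement. The mass of $C_{p^{l-1}}$ is
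$0$ if $p\mid\Delta(a,b)$, and $1/(p-1)$ otherwise. This law is therefore
\[
 (1-\theta_p)\nu_{p^l}+\theta_p\nu_{p^{l-1}},\qquad\text{where }\
 \theta_p=\begin{cases}-1/(p-1),&\text{if }p\mid\Delta(a,b),\\
 1/(p-1)^2,&\text{otherwise}.\end{cases}
\]
Expanding the product over $p$ expresses the law of $x-y$ as
$\sum_{d\mid m}c_d\nu_{m/d}$, where $\sum_{d\mid m}c_d=1$ and
\[
 \sum_{d\mid m}|c_d|d^{1/3}=\prod_{p\mid m}\bigl(1-\theta_p+|\theta_p|p^{1/3}\bigr)
 \ll\sigma(a,b).
\]
Indeed, the factor at $p$ is $1+O(p^{-2/3})$ if $p\mid\Delta(a,b)$, and
$1+O(p^{-5/3})$ otherwise.

Finally, $\nu_n\{z:0<|z|\le R\}=2\lfloor nR\rfloor/n$. This differs from $2R$ by
at most $2R^{2/3}n^{-1/3}$, because $t-\lfloor t\rfloor\le t^{2/3}$ for $t\ge0$.
So the probability that $0<|x-y|\le R$ is at most
$2R+2R^{2/3}m^{-1/3}\sum_{d\mid m}|c_d|d^{1/3}$, and the lemma follows.
\end{proof}

The two lemmas together give the separation that we need.

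\begin{lemma}\label{isolated}
For some absolute constant $\delta\in(0,1/2)$, at least $J/2$ points of
$\Fr(\mathcal D)$ are at distance greater than $\delta/J$ from every other point
of $\Fr(\mathcal D)$.
\end{lemma}

\begin{proof}
Sum Lemma \ref{overlap} over $a,b\in\mathcal D$ with $R=\delta/J$, and apply
Lemma \ref{lcm}. The number of pairs $(x,y)\in\Fr(\mathcal D)^2$ with
$0<|x-y|\le R$ is then
\[
 \ll RJ^2+R^{2/3}J^{5/3}=(\delta+\delta^{2/3})J.
\]
For a small enough absolute constant $\delta$, there are at most $J/2$ such
pairs.
\end{proof}

\section{Proof of Lemma \ref{measure}}\label{s4}

It remains to check that Lemma \ref{isolated} applies to the jumps of $F_B$.

\begin{proof}[Proof of Lemma \ref{measure}]
Define $\kappa$ on $\T$ by $\kappa(1/3)=1$, $\kappa(2/3)=-1$, and $\kappa=0$
elsewhere. The function $F_B$ is a right-continuous step function, and its jump
at $x$ is the integer $\gamma(x)=\sum_{b\in B}\kappa(bx)$. The set
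$X=\{x\in\T:\gamma(x)\ne0\}$ is finite, and it is nonempty because
$\gamma(1/(3\max B))=1$.

Each $x\in X$ has a finite order $d$, which is divisible by $3$. If
$\gcd(u,d)=1$, then multiplication by $u$ is an automorphism of the subgroup
generated by $x$, so it either fixes or swaps $1/3$ and $2/3$. Hence
$\gamma(ux)=\pm\gamma(x)$, and $\Fr(d)\subset X$. It follows that
$X=\Fr(\mathcal D)$ for a nonempty finite set $\mathcal D\subset\N$.

Put $J=\#X$ and $R=\delta/J$, with $\delta$ as in Lemma \ref{isolated}. At least
$J/2$ points $x\in X$ are at distance greater than $R$ from the rest of $X$. The
arcs $(x-R/2,x+R/2)$ around these points are pairwise disjoint. On each of the
two halves of such an arc, $F_B$ is constant, and the two values differ by the
nonzero integer $\gamma(x)$. So $|F_B|\ge1/2$ on at least one half. These halves
have total measure at least $(J/2)(R/2)=\delta/4$, and we may take
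$\rho=\delta/4$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} N. Alon and D. J. Kleitman, \emph{Sum-free subsets}, in: A Tribute
to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 13--26.

\bibitem{Bedert} B. Bedert, \emph{Large sum-free subsets of sets of integers via
$L^1$-estimates for trigonometric series}, arXiv:2502.08624.

\bibitem{Bourgain} J. Bourgain, \emph{Estimates related to sumfree subsets of
sets of integers}, Israel J. Math. \textbf{97} (1997), 71--92.

\bibitem{EGM} S. Eberhard, B. Green and F. Manners, \emph{Sets of integers with
no large sum-free subset}, Ann. of Math. \textbf{180} (2014), 621--652.

\bibitem{Erdos} P. Erd\H{o}s, \emph{Extremal problems in number theory}, Proc.
Sympos. Pure Math. VIII, Amer. Math. Soc., 1965, 181--189.

\bibitem{GW} B. Green and A. Walker, \emph{Extremal problems for GCDs}, Combin.
Probab. Comput. \textbf{30} (2021), 922--929.

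\bibitem{HZ} D. Han and Q. Zhong, \emph{The lower bound for sum-free subsets of
sets of integers}, arXiv:2611.38923.

\bibitem{HZ2} D. Han and Q. Zhong, \emph{Power bounds for sum-free subsets of
sets of integers}, arXiv:2612.43673.

\bibitem{HVW} M. Hauke-Treuer, S. Vazquez and A. Walker, \emph{Proving the
Duffin--Schaeffer conjecture without GCD graphs}, arXiv:2404.15123.

\bibitem{KM} D. Koukoulopoulos and J. Maynard, \emph{On the Duffin--Schaeffer
conjecture}, Ann. of Math. \textbf{192} (2020), 251--307.

\bibitem{KMY} D. Koukoulopoulos, J. Maynard and D. Yang, \emph{An almost sharp
quantitative version of the Duffin--Schaeffer conjecture}, arXiv:2404.14628.

\bibitem{PV} A. D. Pollington and R. C. Vaughan, \emph{The $k$-dimensional
Duffin and Schaeffer conjecture}, Mathematika \textbf{37} (1990), 190--200.

\bibitem{Shakan} G. Shakan, \emph{On the largest sum-free subset problem in the
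integers}, arXiv:2207.14210.

\bibitem{TV} T. Tao and V. Vu, \emph{Sum-free sets in groups: a survey},
J. Comb. \textbf{8} (2017), 541--552.

\end{thebibliography}

\end{document}
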